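\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gp}{\Gamma\mathcal{G}}
\newcommand{\CX}{\mathcal{C}P(G)}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\Link}{\mathsf{Link}}

\title{Stable subgroups of graph products via normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balasubramanya, Chesser, Kerr, Mangahas and Trin proved that three conditions agree for a finitely generated subgroup of a graph product of finitely generated infinite groups over a graph without isolated vertices: being stable, embedding quasi-isometrically in the contact graph, and being almost join-free. We give a short proof of the whole theorem from Green's normal form theorem. It uses no disk diagrams, no hierarchical structure, and neither the hyperbolicity of the contact graph nor the acylindricity of the action on it.
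\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a finite simple graph with a group $G_v$ attached to each vertex $v$. The graph product $\gp$ is obtained from the free product of these groups by making $G_u$ commute with $G_v$ whenever $u$ and $v$ are adjacent. Infinite cyclic vertex groups give the right-angled Artin group $A(\Gamma)$.

This note concerns the stable subgroups of graph products. Stability, due to Durham and Taylor \cite{DT}, is a form of quasiconvexity that makes sense in every finitely generated group. Koberda, Mangahas and Taylor determined what it means in a right-angled Artin group.

\begin{thm}[{\cite[Theorem 1.1]{KMT}}]\label{thm:KMT}
Suppose that $\Gamma$ has at least two vertices, is connected, and is not a join. A finitely generated subgroup of $A(\Gamma)$ is stable if and only if its orbit maps to the extension graph are quasi-isometric embeddings, if and only if it is purely loxodromic.
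\end{thm}

Balasubramanya, Chesser, Kerr, Mangahas and Trin found the corresponding statement for graph products. Our purpose is to give a simpler proof of it. All terms are defined in Section~\ref{sec:prelim}.

\begin{thm}[{\cite[Theorem 1.2]{BCKMT}}]\label{thm:main}
Let $G=\gp$, where the finite simple graph $\Gamma$ has no isolated vertices and every vertex group is finitely generated and infinite. For a finitely generated subgroup $H\leq G$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $H$ is stable in $G$.
\item[(2)] The orbit maps from $H$ to the contact graph $\CX$ of the prism complex are quasi-isometric embeddings.
\item[(3)] $H$ is almost join-free.
\end{enumerate}
\end{thm}

It is easy to see that each of (1) and (2) implies (3). The difficulty is to get from (3), which does not even assume that $H$ is undistorted, back to the geometry. In \cite{BCKMT} this is done with disk diagrams, following the strategy of \cite{KMT}, which Tran had adapted to right-angled Coxeter groups \cite{Tran}. Three bounds on cancellation in diagrams, an extraction of homogeneous subwords, and combings from both sides lead to (2). Stability is then deduced from two further theorems: that of Valiunas on the hyperbolicity of the contact graph and the acylindricity of the action \cite{Val}, and a stability criterion of Abbott and Manning \cite{AM}.

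\begin{rem}
Perlmutter \cite{Per} independently obtained the equivalence of (1) and (2) from the theory of relatively hierarchically hyperbolic spaces. Fukaya, He, Mart\'inez-Pedroza and Matsuka \cite{FHMM} give a short argument of the type (3)$\Rightarrow$(2) in a general setting, for subgroups already known to be Morse. Neither result gives stability from (3) alone.
\end{rem}

Our proof rests on two observations about words. First, a word can be reduced \emph{in place}, by moving letters to the left and leaving blanks behind. The original path and the reduced path then have the same parametrization and can be compared vertex by vertex (Lemma~\ref{lem:reduce}). Second, when a reduced word is shuffled, the letters that cross any given cut come from at most $|V(\Gamma)|$ consecutive subwords, each supported in a join (Lemma~\ref{lem:shuffle}). Applied to a geodesic of $H$, these observations show that all reduced paths with the same endpoints stay close to it, and (2) follows at once. A second application of Lemma~\ref{lem:reduce}, to an arbitrary quasi-geodesic of $G$, gives (1).

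Several ideas come from the earlier proofs. Moving letters to the left is a counterpart for words of the left-combing in \cite[Section 3.3]{BCKMT}. Lemma~\ref{lem:finite} is the finiteness argument of \cite[Lemma 4.1]{KMT} and \cite[Section 3.4]{BCKMT}. Joins of the form $\Lambda\cup\Link(\Lambda)$ also drive the join-busting theorem of \cite[Section 3.5]{BCKMT}, and Corollary~\ref{cor:main}(a) is a form of join-busting. The simplification comes from proving quasiconvexity first, by means of the two observations above. Everything we take from these papers is proved again here. Beyond standard facts recalled in Section~\ref{sec:prelim}, we quote only the normal form theorem.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:paths} proves the two lemmas on words and applies them to almost join-free subgroups. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} according to the following scheme.
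\[
(1)\ \underset{\text{Proposition \ref{prop:31}}}{\overset{\text{Proposition \ref{prop:13}}}{\rightleftarrows}}\ (3)\ \underset{\text{Proposition \ref{prop:32}}}{\overset{\text{Proposition \ref{prop:32}}}{\rightleftarrows}}\ (2)
\]

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=\gp$ is as in Theorem~\ref{thm:main} and $V=V(\Gamma)$. Choose a finite symmetric generating set $S_v\subset G_v\setminus\{1\}$ of each vertex group, and put $S=\bigcup_v S_v$. We write $d$ for the word metric of $S$, and $|g|=d(1,g)$.

\subsection{Coarse geometry and stable subgroups}\label{sec:coarse}

A map between metric spaces is a \emph{$(\lambda,c)$--quasi-isometric embedding} if it sends points at distance $t$ to points at distance between $t/\lambda-c$ and $\lambda t+c$. If its domain is an interval of $\mathbb{Z}$ or $\mathbb{R}$, it is a \emph{$(\lambda,c)$--quasi-geodesic}. A finitely generated subgroup $H\leq G$ is \emph{undistorted} if its inclusion is a quasi-isometric embedding for the word metrics. It is \emph{stable} if, in addition, any two $(\lambda,c)$--quasi-geodesics of $G$ that join the same two points of $H$ are at Hausdorff distance bounded in terms of $\lambda$ and $c$. Conjugation by a fixed element is bi-Lipschitz on $G$, so it preserves stability.

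To check stability it suffices to consider edge paths $x_0,\dots,x_m$ in the Cayley graph of $S$ that satisfy
\begin{equation}\label{eq:qg}
l-k\leq \lambda\, d(x_k,x_l)+c\qquad\text{for all }k\leq l.
\end{equation}
Indeed, sampling a quasi-geodesic at unit times and joining consecutive samples by geodesics gives such a path, with the new constants and the Hausdorff distance to the original bounded in terms of the old constants (compare \cite[Lemma III.H.1.11]{BH}).

\subsection{Graph products}

For $\Lambda\subseteq V$, let $G_\Lambda$ be the subgroup generated by the $G_v$ with $v\in\Lambda$. Killing the other vertex groups defines a retraction $G\to G_\Lambda$. In particular, distinct vertex groups meet trivially.

\subsubsection{Joins, stars, and links}

Write $\Link(\Lambda)$ for the set of vertices adjacent to all vertices of $\Lambda$, and put $\Star(\Lambda)=\Lambda\cup\Link(\Lambda)$. We call $\Lambda$ a \emph{join} if it is the disjoint union of nonempty sets $\Lambda_1,\Lambda_2$ with $\Lambda_2\subseteq\Link(\Lambda_1)$. In that case $G_\Lambda=G_{\Lambda_1}\times G_{\Lambda_2}$. Note that $\Star(\Lambda)$ is a join whenever $\Lambda$ and $\Link(\Lambda)$ are both nonempty.

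A \emph{join coset} is a set $gG_\Lambda$ with $\Lambda$ a join, and a \emph{star coset} is a set $gG_{\Star(v)}$ with $v\in V$. Since no vertex is isolated, \emph{every star coset is a join coset}.

\begin{defn}
A subgroup $H\leq G$ is \emph{almost join-free} if $H\cap gG_\Lambda g^{-1}$ is finite for every $g\in G$ and every join $\Lambda$.
\end{defn}

\subsubsection{Normal forms}

A \emph{letter} is an element of a vertex group. The \emph{label} of a nontrivial letter is the vertex $v$ such that $G_v$ contains it. In a word of nontrivial letters, two letters are \emph{mergeable} if they have the same label $v$ and all letters between them have labels in $\Link(v)$. The word is \emph{reduced} if no two of its letters are mergeable.

\begin{thm}[{Green \cite[Theorem 3.9]{Green}; see also \cite{HW}}]\label{thm:green}
If two reduced words represent the same element of $G$, then one is obtained from the other by finitely many exchanges of two consecutive letters with adjacent labels.
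\end{thm}

A \emph{path} is a sequence $z=(z_0,\dots,z_n)$ of elements of $G$, its \emph{vertices}, such that each $b_k=z_{k-1}^{-1}z_k$ is a letter. Trivial letters are allowed. The \emph{length} of $z$ is $\sum_k|b_k|$. We call $z$ an \emph{edge path} if every $b_k$ lies in $S$, and a \emph{reduced path} if the nontrivial $b_k$ form a reduced word. Two consecutive vertices of a path always lie in a common star coset.

\subsection{The contact graph and the star length}

The \emph{prism complex} $P(G)$ is the Cayley graph of $G$ with respect to all nontrivial letters, with triangles attached for the multiplication in each vertex group and squares for the commutation relations. A \emph{hyperplane} is a class of edges for the equivalence relation generated by lying in one triangle or on opposite sides of one square. Thus a hyperplane consists of all edges with some label $v$ inside one coset $gG_{\Star(v)}$, and this coset is the vertex set of its \emph{carrier}; see \cite[Section 8.1]{Gen} or \cite[Theorem 2.10]{GM}. The \emph{contact graph} $\CX$ has a vertex for each hyperplane, and an edge for each pair of distinct hyperplanes whose carriers meet. We denote its metric by $d_{\mathcal C}$.

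The \emph{star length} $|g|_\star$ is the least $k$ such that $g$ is a product of $k$ elements of $\bigcup_v G_{\Star(v)}$. Clearly $|g|_\star\leq|g|$. The next two elementary facts also appear in \cite[Lemma 2.8 and Section 4.1]{BCKMT}, where the first is attributed to \cite{Gen,GM,Val}.

\begin{lem}\label{lem:contact}
The contact graph is connected. If $J$ is a hyperplane whose carrier contains $1$, then $|g|_\star-1\leq d_{\mathcal C}(J,gJ)\leq 2|g|_\star$ for all $g\in G$.
\end{lem}

\begin{proof}
If $g\in G_{\Star(u)}$, a hyperplane whose carrier has vertex set $G_{\Star(u)}$ is within distance $1$ of both $J$ and $gJ$. The upper bound follows by the triangle inequality. Every hyperplane is within distance $1$ of a translate of $J$, so the graph is connected. Given a path of $k$ edges from $J$ to $gJ$, pick a common vertex of each two consecutive carriers. Together with $1$ and $g$, these give $k+2$ points in which consecutive terms share a star coset. Hence $|g|_\star\leq k+1$.
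\end{proof}

\begin{lem}\label{lem:starword}
For every $g\in G$, some reduced path from $1$ to $g$ is a concatenation of $|g|_\star$ subpaths, each lying in a star coset.
\end{lem}

\begin{proof}
Let $k=|g|_\star$. Consider the words $w_1\cdots w_k$ of nontrivial letters that represent $g$ and in which each block $w_i$ has all its labels in the star of one vertex. Take one with the fewest letters. If a letter $b$ and a later letter $b'$ were mergeable, we could delete $b'$ and replace $b$ by $bb'$ (or delete it too, if $bb'=1$), obtaining a shorter word of the same kind. So the word is reduced.
\end{proof}

\section{Reduced paths}\label{sec:paths}

\subsection{Reducing a path in place}

\begin{lem}[Reduction]\label{lem:reduce}
Let $y=(y_0,\dots,y_n)$ be an edge path. There is a reduced path $z=(z_0,\dots,z_n)$ with the same endpoints such that, for every $k$, there are indices $i\leq k\leq j$ for which
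\begin{enumerate}
\item[(a)] $d(y_k,z_k)\leq j-k$;
\item[(b)] $y_i$ and $y_j$ lie in a common star coset;
\item[(c)] $z_i,\dots,z_j$ lie in a common star coset.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_1,\dots,a_n\in S$ be the letters of $y$ and $v_1,\dots,v_n$ their labels. We start with $z=y$ and modify its letters $b_1,\dots,b_n$ in steps $j=1,\dots,n$. At the start of step $j$ we still have $b_j=a_j$. If, ignoring trivial letters, $b_j$ is mergeable with some $b_i$ with $i<j$, we \emph{move $a_j$ to position $i$}: we replace $b_i$ by $b_ia_j$, and $b_j$ by $1$. Otherwise we do nothing. Since $a_j$ commutes with $b_{i+1},\dots,b_{j-1}$, a move multiplies $z_i,\dots,z_{j-1}$ on the right by $a_j$ and changes no other vertex. In particular the endpoints never change. Each $b_l$ stays in $G_{v_l}$, and a letter that has become trivial stays trivial.

By induction, the nontrivial letters among $b_1,\dots,b_j$ form a reduced word after step $j$. This is clear unless a move makes $b_i$ trivial. In that case a new mergeable pair would have one letter on each side of position $i$, and its label would be adjacent to $v_i$, as are the labels of all nontrivial letters between positions $i$ and $j$. But then the pair was mergeable already. Hence the final path is reduced.

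Fix $k$. If no step changes $z_k$, take $i=j=k$. Otherwise let step $j$ be the last one that does, and let it move $a_j$ to position $i$. Then $i\leq k<j$; put $v=v_i=v_j$. Only steps $k+1,\dots,j$ can change $z_k$, each by one element of $S$, which gives (a). From the end of step $j$ onward, the letters $b_{i+1},\dots,b_j$ lie in $G_{\Link(v)}$, which gives (c).

For (b), consider the path at the end of step $j$. At that moment $z_j=y_j$ and $z_i^{-1}z_j\in G_{\Link(v)}$. Each step so far that changed $z_i$ moved a letter to position $i$ or across it, starting at a time when $b_i\neq1$. That letter therefore had its label in $\Star(v)$. So $y_i^{-1}z_i\in G_{\Star(v)}$, and hence $y_i^{-1}y_j\in G_{\Star(v)}$.
\end{proof}

\subsection{Shuffling}

\begin{lem}[Shuffling]\label{lem:shuffle}
Let $z$ be a reduced path, and suppose that each subpath of $z$ lying in a join coset has length at most $N$. Then every reduced path with the same endpoints lies in the $|V|N$--neighborhood of $z$.
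\end{lem}

\begin{proof}
After discarding trivial letters, let $b_1\cdots b_n$ be the word of $z$, with labels $v_1,\dots,v_n$. Let $x$ be a vertex of another reduced path with the same endpoints. By Theorem~\ref{thm:green}, the word of that path is obtained from $b_1\cdots b_n$ by exchanges. Call $b_t$ \emph{early} if it ends up before the vertex $x$, and \emph{late} otherwise. Exchanged letters commute, so $z_0^{-1}x$ is the product of the early letters in their original order. Moreover, a late letter and an early letter that follows it in $b_1\cdots b_n$ must at some point be exchanged, so their labels are adjacent.

If no late letter precedes an early one, then $x$ is a vertex of $z$. Otherwise let $b_i$ be the first late letter and $b_j$ the last early one, so that $i<j$. Then $z_{i-1}^{-1}x$ is the product of some of the letters $b_i,\dots,b_j$. For $i\leq t\leq j$, let $\Lambda_t$ be the set of labels of the late letters among $b_i,\dots,b_t$. We have $v_i\in\Lambda_t$ and $v_j\in\Link(\Lambda_t)$, so $\Star(\Lambda_t)$ is a join. This join contains $v_t$, because $v_t\in\Lambda_t$ if $b_t$ is late and $v_t\in\Link(\Lambda_t)$ if $b_t$ is early.

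The nonempty sets $\Lambda_t$ increase with $t$, so they take at most $|V|$ values. Grouping the letters by the value of $\Lambda_t$ cuts $(z_{i-1},\dots,z_j)$ into at most $|V|$ subpaths, each lying in a join coset. Therefore $d(z_{i-1},x)\leq\sum_{t=i}^j|b_t|\leq|V|N$.
\end{proof}

\subsection{Reduced paths for almost join-free subgroups}\label{sec:ajf}

In this subsection $H\leq G$ is finitely generated and almost join-free. Fix a finite symmetric generating set $T\subset H\setminus\{1\}$, with word length $|\cdot|_T$, and spell each element of $T$ as a word in $S$ with at most $L$ letters. For each $h\in H$ choose a shortest expression $h=h_1\cdots h_{|h|_T}$ over $T$. Spelling it out gives an edge path $\gamma_h=(y_0,\dots,y_n)$ from $1$ to $h$, with $n\geq|h|_T$. None of the constants below depends on $h$.

\begin{lem}\label{lem:finite}
For every $r\geq0$ there is $\rho(r)\geq 1$ with the following property. If vertices $y_i,y_j$ of some $\gamma_h$ lie within distance $r$ of the same join coset, then $|i-j|\leq\rho(r)$.
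\end{lem}

\begin{proof}
Let the coset be $gG_\Lambda$. Along $\gamma_h$, the vertices $y_i$ and $y_j$ are at most $L$ edges away from points $h_1\cdots h_p$ and $h_1\cdots h_q$. So there are $e,f\in G$ with $|e|,|f|\leq r+L$ such that $h_1\cdots h_p\,e$ and $h_1\cdots h_q\,f$ lie in $gG_\Lambda$. Then
\[
u=(h_1\cdots h_p)^{-1}(h_1\cdots h_q)\in H\cap eG_\Lambda f^{-1}.
\]
This set is finite, being a coset of the finite group $H\cap eG_\Lambda e^{-1}$. There are only finitely many triples $(e,f,\Lambda)$ for a given $r$, so $|p-q|=|u|_T$ is bounded in terms of $r$. Finally, $|i-j|\leq L(|p-q|+2)$.
\end{proof}

\begin{thm}[Quasiconvexity]\label{thm:qc}
There is $r\geq0$ such that, for every $h\in H$, every reduced path from $1$ to $h$ lies in the $r$--neighborhood of $\gamma_h$.
\end{thm}

\begin{proof}
Let $z$ be the reduced path that Lemma~\ref{lem:reduce} gives for $y=\gamma_h$, and put $R=\rho(0)$. Parts (a) and (b) of that lemma, together with Lemma~\ref{lem:finite}, show that $d(y_k,z_k)\leq j-i\leq R$ for all $k$. Hence consecutive vertices of $z$ are at most $2R+1$ apart. If a subpath $(z_k,\dots,z_l)$ lies in a join coset, then $y_k$ and $y_l$ are within $R$ of that coset, so $l-k\leq\rho(R)$. Thus Lemma~\ref{lem:shuffle} applies with $N=(2R+1)\rho(R)$, and we may take $r=R+|V|N$.
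\end{proof}

\begin{cor}\label{cor:main}
There is $K\geq1$ such that, for every $h\in H$ and every reduced path $z$ from $1$ to $h$,
\begin{enumerate}
\item[(a)] two vertices of $z$ in a common star coset are at most $K$ apart;
\item[(b)] the Hausdorff distance between $z$ and $\gamma_h$ is at most $K$;
\item[(c)] $|h|_T\leq K|h|_\star$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $r$ from Theorem~\ref{thm:qc} and put $K=2r+\rho(r)$. Write $z=(z_0,\dots,z_m)$ and $\gamma_h=(y_0,\dots,y_n)$. Choose indices $t_k$ with $d(z_k,y_{t_k})\leq r$, taking $t_0=0$ and $t_m=n$. By Lemma~\ref{lem:finite},
\begin{equation}\label{eq:jump}
|t_k-t_l|\leq\rho(r)\quad\text{whenever $z_k$ and $z_l$ lie in a common star coset.}
\end{equation}
This gives (a). It also shows that $t_0,\dots,t_m$ passes from $0$ to $n$ in jumps of size at most $\rho(r)$. So every vertex of $\gamma_h$ is within $\rho(r)+r$ of $z$, which gives (b). For (c), take $z$ to be the path of Lemma~\ref{lem:starword} and apply \eqref{eq:jump} to the endpoints of each of its $|h|_\star$ subpaths. We obtain $|h|_T\leq n\leq\rho(r)|h|_\star$.
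\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $H$ be a finitely generated subgroup of $G$. The three propositions of this section together make up Theorem~\ref{thm:main}.

\subsection{Almost join-free subgroups and the contact graph}

\begin{prop}\label{prop:32}
The subgroup $H$ is almost join-free if and only if its orbit maps to $\CX$ are quasi-isometric embeddings.
\end{prop}

\begin{proof}
Any two orbit maps are a bounded distance apart, so it is enough to consider $h\mapsto hJ$ with $J$ as in Lemma~\ref{lem:contact}. If $H$ is almost join-free, then that lemma and Corollary~\ref{cor:main}(c) give
\[
\tfrac1K|h|_T-1\leq d_{\mathcal C}(J,hJ)\leq 2|h|_\star\leq 2L|h|_T\qquad(h\in H).
\]
By equivariance, the orbit map is a quasi-isometric embedding.

Conversely, let $\Lambda=\Lambda_1\sqcup\Lambda_2$ be a join. Each $\Lambda_i$ lies in the star of a vertex of the other, so elements of $gG_\Lambda g^{-1}$ have star length at most $2|g|_\star+2$. They therefore move $J$ a bounded distance. If the orbit map is a quasi-isometric embedding, then $H\cap gG_\Lambda g^{-1}$ lies in a ball of $H$, and so is finite.
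\end{proof}

\subsection{Stability implies almost join-freeness}

Here we use the standard detour in a direct product, as do \cite[Lemma 6.2]{DT} and \cite[Section 4.2]{BCKMT}. This is the only step that needs the vertex groups to be infinite.

\begin{prop}\label{prop:13}
If $H$ is stable, then $H$ is almost join-free.
\end{prop}

\begin{proof}
Suppose not. After conjugating, $H$ has infinite intersection with $G_\Lambda=A\times B$, where $\Lambda=\Lambda_1\sqcup\Lambda_2$ is a join and $A=G_{\Lambda_1}$, $B=G_{\Lambda_2}$. The retractions onto $A$ and $B$ show that each factor contains a geodesic between any two of its points, and that $d(ab,a'b')=d(a,a')+d(b,b')$ for $a,a'\in A$ and $b,b'\in B$.

There are elements $ab\in H$, with $a\in A$ and $b\in B$, for which $n=\max\{|a|,|b|\}$ is arbitrarily large. By symmetry assume that $|a|=n$. Since $B$ is infinite, it contains an element $f$ with $|f|=n$. Consider the two paths
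\[
1\to a\to ab\qquad\text{and}\qquad 1\to f\to af\to ab,
\]
where each arrow is a geodesic in a coset of $A$ or of $B$. The first path is a geodesic. The second has length at most $4n$, any two consecutive segments of it form a geodesic, and its first and third segments are at least $n$ apart. It is therefore a $(4,0)$--quasi-geodesic. The midpoint of its middle segment is at distance at least $n/2$ from $A\cup aB$, which contains the first path. This contradicts stability.
\end{proof}

\subsection{Almost join-freeness implies stability}

We now apply Lemma~\ref{lem:reduce} to a quasi-geodesic. While the quasi-geodesic is far from its reduction, the reduction advances slowly, so this cannot last long. The final estimate is the familiar one by which contracting sets are shown to be Morse.

\begin{prop}\label{prop:31}
If $H$ is almost join-free, then $H$ is stable.
\end{prop}

\begin{proof}
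We use the notation of Section~\ref{sec:ajf}. By Corollary~\ref{cor:main}(c) we have $|h|_T\leq K|h|_\star\leq K|h|$, so $H$ is undistorted. Let $x=(x_0,\dots,x_m)$ be an edge path from $1$ to $h\in H$ that satisfies \eqref{eq:qg}, with $\lambda\geq1$. By Section~\ref{sec:coarse} and left invariance, it suffices to bound the Hausdorff distance between $x$ and $\gamma_h$ in terms of $\lambda$, $c$ and $K$.

Let $z=(z_0,\dots,z_m)$ be the reduced path that Lemma~\ref{lem:reduce} gives for $x$. By Corollary~\ref{cor:main}(a), consecutive vertices of $z$ are at most $K$ apart. Put $D=\lceil2\lambda K\rceil$. Call an index $k$ \emph{good} if $d(x_k,z_k)\leq D$, and \emph{bad} otherwise. The indices $0$ and $m$ are good. If $k$ is bad, then parts (a) and (c) of Lemma~\ref{lem:reduce} give $j>k+D$ such that $z_k,\dots,z_j$ lie in one star coset. By Corollary~\ref{cor:main}(a),
\begin{equation}\label{eq:slow}
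d(z_k,z_t)\leq K\qquad\text{if $k$ is bad and $k\leq t\leq k+D$.}
\end{equation}

Let $k<l$ be consecutive good indices. We can pass from $k$ to $k+1$, and then to $l$ in $\lceil(l-k-1)/D\rceil$ jumps of size at most $D$, each starting at a bad index. By \eqref{eq:slow},
\[
d(z_k,z_l)\leq 2K+\frac{K(l-k)}{D}\leq 2K+\frac{l-k}{2\lambda}.
\]
Since $d(x_k,x_l)\leq 2D+d(z_k,z_l)$, inequality \eqref{eq:qg} gives
\[
l-k\leq 2\lambda(D+K)+\frac{l-k}{2}+c,\qquad\text{that is,}\qquad l-k\leq E:=4\lambda(D+K)+2c.
\]
Every index $t$ is thus within $E$ of a good index, and so $d(x_t,z_t)\leq E+D+KE$. By Corollary~\ref{cor:main}(b), the Hausdorff distance between $x$ and $\gamma_h$ is at most $E+D+KE+K$.
\end{proof}

\end{document}
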